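# A single Mittag-Leffler problem for the Lagrangian one-form of the Hitchin system

Claude

*Autonomous unpublished manuscript*

## Abstract

The unifying action of Caudrelier, Harland, Singh and Vicedo describes the Hitchin hierarchy on a compact Riemann surface of any genus with marked points. Singh's thesis culminates in the theorem that its equations of motion are Lax equations whose auxiliary matrices are unique and have zero curvature. The existing proof applies Serre duality three times, uses a long exact sequence, and corrects the auxiliary matrices twice. We obtain these matrices in one step, from finite-dimensional linear algebra and one Mittag-Leffler problem for the bundle of operators $f\partial_t-M$. This step needs no stability assumption. We also derive the two main results of the thesis on coadjoint orbits from a single variational formula.

## 1. Introduction

A Lax equation says that an operator $\partial_t-M$ commutes with a matrix $L$. An action for such an equation need not contain $M$ at all. The difficulty in deriving the equation is then to produce $M$.

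### 1.1 Hitchin systems in the Hamiltonian framework

Hitchin's systems [Hit87] were extended to curves with marked points by Markman [Mar94] and Bottacin [Bot95]. Their symplectic structure is usually obtained from duality for the hypercohomology of a two-term complex. See [BR94] and, for residues in fixed orbits, [LL26]. Hurtubise and Markman [HM01] describe the flows in terms of transition functions. Krichever [Kri02] constructs Lax pairs for generic bundles using Tyurin parameters.

### 1.2 Hitchin systems in the Lagrangian framework

Lagrangian multiforms [LN09] encode a whole hierarchy in one action. The thesis [Sin25] constructs them on coadjoint orbits, following [CDS24], and for Hitchin systems, following [CHSV26]. Our subject is its final theorem, [Sin25, Theorem 6.2.3], restated below as Theorem 2.1.

The only proof we know is that of [CHSV26, Sin25]. It builds $M$ in three stages.

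1. Serre duality for a twist of the adjoint bundle gives a candidate with the correct gluing.
2. A long exact sequence and a second duality correct its residue.
3. A third duality, applied to the map induced by $[L,\cdot\,]$ on cohomology, corrects it again so that the Lax equation holds.

We replace $\partial_t-M$ by $f\partial_t-M$, where $f$ is a function on the curve. The gluing and residue conditions become homogeneous and define a vector bundle $V$. If no global section of $V$ with $f=1$ commutes with $L$, linear algebra provides a functional that witnesses this. Splitting that functional into two holomorphic pieces gives a variation under which the action is not stationary. No exact sequence, hypercohomology or correction of $M$ is involved.

The bundle $V$ is an Atiyah extension [Ati57] in the time direction, modified at one point. Such extensions are familiar in the deformation theory of Higgs bundles; see, for instance, [HSZ25]. Our contribution is their use in Proposition 3.1. The use of stability for uniqueness and flatness follows [CHSV26], and the cancellation of poles in the curvature is the standard argument found in [Kri02, Section 2].

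### 1.3 Structure of the paper

Section 2 states the theorem and Section 3 proves it. Section 4 justifies two regularity properties that the earlier proof uses tacitly. Section 5 treats the results on coadjoint orbits, and Section 6 gives some perspectives.

## 2. Geometric setup for Hitchin systems

### 2.1 Fields and the unifying action

Let $G$ be a complex matrix Lie group whose Lie algebra $\mathfrak g$ carries a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$. Let $C$ be a compact connected Riemann surface and $(U_0,z)$ a connected chart centred at a point $\mathsf p$. We scale $z$ so that $U_0$ contains the disc $|z|\le2$, and put
$$U_1=C\setminus\{\mathsf p\},\qquad U_{01}=U_0\cap U_1,\qquad \operatorname{Res}_{\mathsf p}=\frac1{2\pi\mathrm i}\oint_{|z|=1}.$$

Outside $U_0$, fix distinct marked points $\mathsf p_\alpha$ with elements $\Lambda_\alpha\in\mathfrak g$. Also fix points $\mathsf q_1,\dots,\mathsf q_n$ outside $U_0$, different from the $\mathsf p_\alpha$, with local coordinates $w_i$ centred at $\mathsf q_i$. The $\mathsf q_i$ may coincide with one another.

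The fields depend smoothly on $t\in\mathbb R^n$. They are:

- a holomorphic map $\gamma:U_{01}\to G$ and elements $\varphi_\alpha\in G$;
- a holomorphic $\mathfrak g$-valued one-form $L^0$ on $U_0$;
- a $\mathfrak g$-valued one-form $L^1$ on $U_1$, holomorphic except for at most simple poles at the $\mathsf p_\alpha$.

They satisfy the constraints
$$L^0=\gamma L^1\gamma^{-1},\qquad \operatorname{Res}_{\mathsf p_\alpha}L^1=L_\alpha:=-\varphi_\alpha\Lambda_\alpha\varphi_\alpha^{-1}.\tag{2.1}$$

Let $E$ be the adjoint bundle. Its global sections are the pairs of holomorphic maps $X^I:U_I\to\mathfrak g$ with $X^0=\gamma X^1\gamma^{-1}$. As in [Sin25], the fields are called *stable* if, at each time, zero is the only such section that commutes with $L$.

Choose invariant polynomials $P_i$ on $\mathfrak g$. Writing $L^1=L_{w_i}\,\mathrm dw_i$ near $\mathsf q_i$, set
$$H_i=P_i\big(L_{w_i}(\mathsf q_i)\big),\qquad \rho_i=\nabla P_i\big(L_{w_i}(\mathsf q_i)\big).$$
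With $\partial_i=\partial/\partial t^i$, the unifying action along a curve $\Gamma$ is $S_\Gamma=\int_\Gamma\sum_i\mathscr L_i\,\mathrm dt^i$, where
$$\mathscr L_i=\operatorname{Res}_{\mathsf p}\langle L^1,\gamma^{-1}\partial_i\gamma\rangle+\sum_\alpha\langle\Lambda_\alpha,\varphi_\alpha^{-1}\partial_i\varphi_\alpha\rangle-H_i.\tag{2.2}$$
It is required to be stationary for every $\Gamma$ under compactly supported variations. In the univariational principle [CH24] the times are also varied, as functions of auxiliary parameters. As in the original statement, the unvaried times serve as coordinates.

**Theorem 2.1** ([CHSV26], [Sin25, Theorem 6.2.3]). *For stable fields, the equations of motion for $L,\gamma,\varphi_\alpha$ hold if and only if, for every $i$, there are $\mathfrak g$-valued functions $M_i^I$ on $U_I$, holomorphic except for at most a simple pole of $M_i^1$ at $\mathsf q_i$, such that*
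$$M_i^0=\gamma M_i^1\gamma^{-1}+\partial_i\gamma\,\gamma^{-1},\qquad \operatorname{Res}_{\mathsf q_i}M_i^1\,\mathrm dw_i=\rho_i,\tag{2.3}$$
$$\partial_iL^I=[M_i^I,L^I],\qquad I=0,1.\tag{2.4}$$
*These functions are unique and satisfy*
$$F^I_{ij}:=\partial_iM_j^I-\partial_jM_i^I-[M_i^I,M_j^I]=0.\tag{2.5}$$
*The equations of motion for the times are $\partial_iH_j=0$, and they follow from the others.*

Uniqueness refers to (2.3) and (2.4) together, as it does in the original proof. On its own, (2.3) allows the addition of a global section of $E$.

### 2.2 The Mittag-Leffler theorem

We use the following classical result. It is Serre duality for a vector bundle [Ser55], written for a cover by two open sets.

**Theorem 2.2.** *Let $V$ be a holomorphic vector bundle on $C$. Its space $H^0(V)$ of global sections is finite-dimensional. Let $W_0\supset\{|z|\le1\}$ and $W_1\supset C\setminus\{|z|<1\}$ be open, and let $\beta$ be a holomorphic $V^*$-valued one-form on $W_0\cap W_1$. Then $\beta=\beta^0-\beta^1$ with $\beta^I$ holomorphic on $W_I$ if and only if $\operatorname{Res}_{\mathsf p}\beta(s)=0$ for all $s\in H^0(V)$.*

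## 3. From the unifying action to Lax equations

### 3.1 Lagrangian description

Write $\ell^I=\delta L^I$, $\xi=\delta\gamma\,\gamma^{-1}$ and $\eta_\alpha=\delta\varphi_\alpha\,\varphi_\alpha^{-1}$. Linearising (2.1) gives
$$\ell^0-\gamma\ell^1\gamma^{-1}=[\xi,L^0],\qquad \operatorname{Res}_{\mathsf p_\alpha}\ell^1=[\eta_\alpha,L_\alpha].\tag{3.1}$$
An *admissible variation* at a given time is a solution $v=(\ell,\xi,\eta)$ of (3.1), with $\xi$ holomorphic on $U_{01}$ and $\ell^I$ of the same analytic type as $L^I$.

Every group-valued field $g$ satisfies
$$\delta(g^{-1}\partial_ig)=g^{-1}\,\partial_i(\delta g\,g^{-1})\,g.\tag{3.2}$$
Hence $\delta\mathscr L_i=\mathcal E_i(v)+\partial_i\big(\operatorname{Res}_{\mathsf p}\langle L^0,\xi\rangle-\sum_\alpha\langle L_\alpha,\eta_\alpha\rangle\big)$, where
$$\mathcal E_i(v)=\operatorname{Res}_{\mathsf p}\Big(\langle\ell^1,\gamma^{-1}\partial_i\gamma\rangle-\langle\xi,\partial_iL^0\rangle\Big)+\sum_\alpha\langle\eta_\alpha,\partial_iL_\alpha\rangle-\operatorname{Res}_{\mathsf q_i}\frac{\langle\ell^1,\rho_i\rangle}{w_i}.\tag{3.3}$$
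The equations of motion for $L,\gamma,\varphi_\alpha$ therefore say that, at each time, $\mathcal E_i(v)=0$ for all $i$ and all admissible $v$. This is also the starting point of the earlier proof. Section 4 confirms that it agrees with stationarity under actual deformations of the fields.

### 3.2 Lax description

Fix a time and an index $i$. We drop the index and write a dot for $\partial_i$.

**Proposition 3.1.** *For any fields, stable or not, $\mathcal E$ vanishes on all admissible variations if and only if (2.3) and (2.4) have a solution $M$.*

*Proof.* Suppose that $M$ exists. By (2.3), (3.1) and (2.4),
$$\langle\ell^1,\gamma^{-1}\dot\gamma\rangle=\langle\ell^0-[\xi,L^0],M^0\rangle-\langle\ell^1,M^1\rangle=\langle\ell^0,M^0\rangle+\langle\xi,\dot L^0\rangle-\langle\ell^1,M^1\rangle.$$
The residue of (2.4) at $\mathsf p_\alpha$ gives $\langle\eta_\alpha,\dot L_\alpha\rangle=-\operatorname{Res}_{\mathsf p_\alpha}\langle\ell^1,M^1\rangle$. Since $\langle\ell^0,M^0\rangle$ is holomorphic at $\mathsf p$, formula (3.3) is minus the sum of all residues of $\langle\ell^1,M^1\rangle$. It therefore vanishes.

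Now suppose that no solution exists. We construct an admissible $v$ with $\mathcal E(v)=1$.

*The bundle.* Let $V$ be the vector bundle whose local sections over $U_I$ are pairs $s=(f,M^I)$ of a scalar function and a $\mathfrak g$-valued function, glued by
$$M^0=\gamma M^1\gamma^{-1}+f\,\dot\gamma\gamma^{-1}.\tag{3.4}$$
Both entries are holomorphic, except that at $\mathsf q$ we require $M^1-f\rho/w$ to be holomorphic in place of $M^1$. Thus a frame near $\mathsf q$ consists of $(1,\rho/w)$ and the pairs $(0,a)$, with $a$ in a basis of $\mathfrak g$.

On a global section $f$ is constant, so $f$ is a linear functional on $H^0(V)$. The sections with $f=1$ are exactly the solutions of (2.3). Put
$$Ds=f\dot L^0-[M^0,L^0].$$
On $U_{01}$ this equals $\gamma(f\dot L^1-[M^1,L^1])\gamma^{-1}$. By analytic continuation, a global section with $f=1$ and $Ds=0$ would solve both equations (2.4). Our assumption thus says that $f$ vanishes on $\ker D\subset H^0(V)$.

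*The functional.* As $\xi$ ranges over the holomorphic maps $U_{01}\to\mathfrak g$, the functionals $s\mapsto\operatorname{Res}_{\mathsf p}\langle\xi,Ds\rangle$ form a subspace of $H^0(V)^*$. Their common kernel is $\ker D$, because the choices $\xi=az^{-k}$ detect all Taylor coefficients of $Ds$. Since $H^0(V)$ is finite-dimensional, this subspace contains every functional that vanishes on $\ker D$. In particular it contains $-f$. So for some $\xi$ the $V^*$-valued one-form
$$\beta(s)=f\,\frac{\mathrm dz}{z}+\langle\xi,Ds\rangle$$
on $U_{01}$ has zero residue on every global section.

*The variation.* Theorem 2.2 gives $\beta=\beta^0-\beta^1$ with $\beta^I$ holomorphic on $U_I$. Write
$$\beta^I(s)=f\theta^I+\langle\ell^I,M^I\rangle.$$
Evaluating on the frames shows that $\ell^I$ is holomorphic on $U_I$, that $\theta^0$ and $\theta^1$ are holomorphic on $U_0$ and $U_1\setminus\{\mathsf q\}$, and that $\theta^1+\langle\ell^1,\rho\rangle/w$ is holomorphic at $\mathsf q$. The residue theorem then gives
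$$\operatorname{Res}_{\mathsf p}\theta^1=\operatorname{Res}_{\mathsf q}\frac{\langle\ell^1,\rho\rangle}{w}.\tag{3.5}$$

Evaluate $\beta=\beta^0-\beta^1$ on the sections over $U_{01}$ with $f=0$. Since $-\langle\xi,[M^0,L^0]\rangle=\langle[\xi,L^0],M^0\rangle$, we obtain
$$[\xi,L^0]=\ell^0-\gamma\ell^1\gamma^{-1}.$$
Hence $v=(\ell,\xi,0)$ is admissible. Next evaluate on the section with $f=1$, $M^0=0$ and $M^1=-\gamma^{-1}\dot\gamma$:
$$\frac{\mathrm dz}{z}=\langle\ell^1,\gamma^{-1}\dot\gamma\rangle-\langle\xi,\dot L^0\rangle+\theta^0-\theta^1.$$
Taking $\operatorname{Res}_{\mathsf p}$ and using (3.5) gives $1=\mathcal E(v)$. ∎

**Remark 3.2.** The one remaining use of duality is inherent in the statement. Take no marked points, $L=0$, $P=0$ and $\gamma(t)=e^{t\nu}\gamma(0)$, with $\nu$ arbitrary. Proposition 3.1 is then the Mittag-Leffler criterion for splitting $\nu$ in the bundle $E$.

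### 3.3 Zero curvature and conservation laws

*Proof of Theorem 2.1.* Proposition 3.1 gives the equivalence. The difference of two solutions of (2.3) and (2.4) is a global section of $E$ commuting with $L$, so it vanishes by stability. The unique solution is smooth in $t$ by Lemma 4.1(b).

The operators $\partial_i-M_i^I$ commute with $L^I$, and $\gamma$ conjugates those with $I=1$ into those with $I=0$. Their commutators $-F_{ij}^I$ inherit both properties. By stability, (2.5) follows once we know that $F^1_{ij}$ has no pole.

Differentiating the equivariance of $\nabla P$, for an invariant polynomial $P$, gives
$$\mathrm d(\nabla P)_x\big([y,x]\big)=[y,\nabla P(x)],\qquad [x,\nabla P(x)]=0.\tag{3.6}$$
Near $\mathsf q\in\{\mathsf q_i,\mathsf q_j\}$, put $Y_k=\nabla P_k(L_{w_k})/w_k$ if $\mathsf q_k=\mathsf q$, and $Y_k=0$ otherwise. Then $Z_k=M_k^1-Y_k$ is holomorphic at $\mathsf q$, and
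$$\partial_kL^1=[M_k^1,L^1]=[Z_k,L^1].$$
By (3.6), $\partial_iY_j=[Z_i,Y_j]$ and $\partial_jY_i=[M_j^1,Y_i]$. Substitution gives
$$F^1_{ij}=\partial_iZ_j-\partial_jZ_i-[Z_i,Z_j],$$
which is holomorphic at $\mathsf q$. This proves (2.5).

Finally, varying the times changes the action by
$$-\int_\Gamma\sum_jH_j\,\mathrm d(\delta t^j)=\int_\Gamma\sum_j\delta t^j\,\mathrm dH_j.$$
The resulting equations are $\partial_iH_j=0$. They follow from $\partial_iL^1=[Z_i,L^1]$ near $\mathsf q_j$ and the invariance of $P_j$. ∎

## 4. Regularity

The proof in [CHSV26, Sin25] treats solutions of (3.1) as variations and differentiates $M_i$ in time without further argument. For completeness we justify both steps.

**Lemma 4.1.** *Suppose that the fields are stable.*

*(a) Every admissible variation at $t_0$ with $\eta=0$ is induced by a smooth one-parameter deformation of the fields, defined for $t$ near $t_0$ and satisfying (2.1).*

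*(b) If (2.3) and (2.4) have a solution at every time, that solution is smooth in $t$.*

*Proof.* Let $W_0=\{|z|<2\}$ and $W_1=C\setminus\{|z|\le\frac12\}$. We use Hilbert spaces of square-integrable holomorphic sections on $W_0$, $W_1$ and $W_0\cap W_1$. Consider
$$J_t(X^0,X^1)=X^0-\gamma(t)X^1\gamma(t)^{-1}.$$
In (a) it acts on $\mathfrak g$-valued one-forms. In (b) it acts on sections of $\mathfrak g\otimes\mathcal O(\mathsf q_i)$, that is, functions with at most a simple pole at $\mathsf q_i$.

The operator $J_t$ is smooth in $t$, and it is Fredholm by Theorem 2.2. Here we use that a splitting of a square-integrable section is square-integrable, since each piece is holomorphic across the boundary of the other's domain.

(a) By Theorem 2.2, every functional on $\operatorname{coker}J_{t_0}$ has the form $\operatorname{Res}_{\mathsf p}\langle\,\cdot\,,X^0\rangle$ with $X\in H^0(E)$. If it kills $[\xi,L^0]$ for all holomorphic $\xi:U_{01}\to\mathfrak g$, then $[X,L]=0$, so $X=0$. We can therefore choose a finite-dimensional space $\Xi$ of such maps, containing the given $\xi$, for which $[\Xi,L^0]$ spans the cokernel. For $\xi\in\Xi$ put
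$$\Psi_t(\ell,\xi)=L^0+\ell^0-e^{\xi}\gamma\,(L^1+\ell^1)\,\gamma^{-1}e^{-\xi}.$$
Then $\Psi_t(0)=0$, and the derivative $(\ell,\xi)\mapsto J_{t_0}\ell-[\xi,L^0]$ of $\Psi_{t_0}$ at $0$ is onto.

By the implicit function theorem, $\Psi_t^{-1}(0)$ is locally a graph over the kernel of this derivative. The graph is smooth in $t$ and passes through $0$. Restrict it to the line spanned by the given variation. The equation $\Psi_t=0$ continues each $\ell^I$ holomorphically to $U_I$, and $(L+\ell,e^\xi\gamma,\varphi_\alpha)$ is the required deformation.

(b) The operator $T_tX=\big(J_tX,\ [X^0,L^0],\ \operatorname{Res}_{\mathsf q_i}X^1\mathrm dw_i\big)$ is injective by stability. Its range is closed because $J_t$ is Fredholm. Thus $T_t^*T_t$ is invertible, and
$$M_i=(T_t^*T_t)^{-1}T_t^*\big(\partial_i\gamma\,\gamma^{-1},\ \partial_iL^0,\ \rho_i\big)$$
is smooth in $t$ on $W_0$ and $W_1$. Equation (2.3) extends this to $U_0$ and $U_1$. ∎

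Now suppose that every $S_\Gamma$ is stationary under actual deformations. In (a), multiply the deformation parameter by a bump function $\chi(t)$, and let $\Gamma$ be the line through $t_0$ in the direction $t^i$. Then $\int\chi\,\mathcal E_i\,\mathrm dt^i=0$ for all such $\chi$. So $\mathcal E_i(v)=0$ at $t_0$ for every admissible $v$ with $\eta=0$.

The variation constructed in Proposition 3.1 has $\eta=0$. Hence $M_i$ exists, and $\mathcal E_i$ vanishes on all admissible variations. The converse follows by integrating the formula for $\delta\mathscr L_i$.

## 5. Lagrangian one-forms on coadjoint orbits

Formula (3.2) also gives the two main results of the first approach in the thesis, [Sin25, Theorems 3.1.2 and 3.2.1]. They are proved there by separate calculations. Here the closure identity is a special case of the first variation. A related identity in Darboux coordinates appears in [CH24, Section 2.2].

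Let $R$ solve the modified classical Yang–Baxter equation on $\mathfrak g$, so that $[X,Y]_R=\frac12([RX,Y]+[X,RY])$ is a Lie bracket. Let $G_R$ be its group and put $R_\pm=\frac12(R\pm\mathrm{Id})$. For $\Lambda\in\mathfrak g^*$, functions $H_k$ on $\mathfrak g^*$ and a field $\varphi(t)\in G_R$, set
$$L=\operatorname{Ad}^{R*}_\varphi\Lambda,\qquad v_k=\partial_k\varphi\,\varphi^{-1},\qquad \mathscr L_k=(L,v_k)-H_k(L).$$
Write $h_k=\nabla H_k(L)$, $e_k=v_k-h_k$ and $B(X,Y)=(L,[X,Y]_R)$. The Lie–Poisson bracket is $\{H_k,H_l\}_R=B(h_k,h_l)$.

**Theorem 5.1** ([CDS24, Sin25]). *The corner equations hold identically, the Euler–Lagrange equations are $B(e_k,\cdot)=0$, and off shell*
$$\partial_k\mathscr L_l-\partial_l\mathscr L_k=\{H_k,H_l\}_R-B(e_k,e_l).\tag{5.1}$$
*Thus, on shell, closure is equivalent to involutivity. If the $H_k$ are $\operatorname{Ad}^*_G$-invariant, closure holds and, on identifying $\mathfrak g^*$ with $\mathfrak g$, the equations are the compatible Lax equations $\partial_kL=[R_\pm h_k,L]$.*

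*Proof.* Each $\mathscr L_k$ contains only the velocity $\partial_k\varphi$, linearly and with a coefficient independent of $k$. These are the corner equations.

For $\eta=\delta\varphi\,\varphi^{-1}$ we have $(\delta L,X)=B(X,\eta)$. Since $(L,v_k)=(\Lambda,\varphi^{-1}\partial_k\varphi)$, formula (3.2) gives
$$\delta\mathscr L_k=(L,\partial_k\eta)-B(h_k,\eta)=\partial_k(L,\eta)+B(e_k,\eta).$$
This yields the Euler–Lagrange equations. Taking $\delta=\partial_l$ in the same formula gives
$$\partial_l\mathscr L_k=\partial_k\mathscr L_l+B(h_l,v_k)+B(e_k,v_l).$$
Substituting $v=e+h$ gives (5.1).

The equations read $(\partial_kL,X)=B(X,h_k)$, so they are the Hamiltonian flows of the $H_k$. Invariance gives $(L,[h_k,X])=0$ for all $X$. Hence $B(X,h_k)=(L,[X,R_\pm h_k])$, which is the Lax form, and $B(h_k,h_l)=0$. The flows therefore commute, and (5.1) vanishes on shell. ∎

The term $B(e_k,e_l)$ is the double zero: it is the Poisson tensor evaluated on the two Euler–Lagrange covectors $\delta L\mapsto(\delta L,e_k)$ and $\delta L\mapsto(\delta L,e_l)$. The tensor $P=\omega^{-1}$ of [Sin25, Section 3.2] is minus the Lie–Poisson tensor used here, which accounts for the opposite order of $k,l$ on the left of (5.1).

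## 6. Perspectives and open questions

Proposition 3.1 uses neither stability nor the invariance of $P_i$. The Hamiltonian enters only through a formula $\delta H=\operatorname{Res}_{\mathsf q}\langle\ell^1,Y\rangle$, with $Y=\rho/w$. The same proof therefore applies to $H=\operatorname{Res}_{\mathsf q}w^{-m}P(L_w)\,\mathrm dw$. One takes $Y=w^{-m}\nabla P(L_w)$ and requires $M^1-Y$ to be holomorphic at $\mathsf q$.

The thesis proposes an extension to affine Higgs bundles. Our argument relies on the finite dimension of $H^0(V)$, and we do not know what should replace this in the affine setting.
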